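\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title[Sublinear bilipschitz equivalence and the de Rham decomposition]{Sublinear bilipschitz equivalence and the de Rham decomposition of Lie groups}
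\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a product theorem for sublinear bilipschitz equivalences between arbitrary connected Lie groups. The weights of such a group determine finitely many irreducible quotients, and every $O(u)$-bilipschitz equivalence permutes them up to an error $O(u+\log)$. This bound is optimal, even for quasiisometries. For products of nonpositively curved solvable groups, and for the products studied by Kapovich, Kleiner and Leeb, we obtain the optimal error $O(u)$. This answers two questions of Grayevsky and Pallier. As an application, the configuration of rays spanned by the weights is a quasiisometry invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To classify connected Lie groups up to quasiisometry, one would like first to break them into irreducible pieces that every quasiisometry has to respect. For symmetric spaces this was achieved by Kleiner and Leeb \cite{KL}. Kapovich, Kleiner and Leeb \cite{KKL} extended it to products of spaces of \emph{coarse type I or II}, a class that contains negatively curved manifolds and irreducible symmetric spaces of higher rank.

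For general Lie groups it is natural to use the more flexible $O(u)$-bilipschitz equivalences, where the additive constant of a quasiisometry is replaced by a sublinear function $u$ of the distance to the origin. Indeed, Cornulier \cite{C08,C11} showed that every connected Lie group is quasiisometric to a completely solvable group $S$, and that $S$ is $O(\log)$-bilipschitz equivalent to a group $\rho_1(S)$ in the class $(\mathcal C_1)$. This class consists of the completely solvable groups $E\rtimes H$, where $E$ is the exponential radical and the nilpotent group $H$ acts on $\mathfrak e=\operatorname{Lie}(E)$ by $\R$-diagonalizable automorphisms.

Grayevsky and Pallier \cite[Theorem A]{GP} proved that an $O(u)$-bilipschitz equivalence between products of spaces of coarse type I or II descends to the factors, up to an unspecified sublinear error. They left open whether the error is $O(u)$ \cite[Remarks 1.6 and 1.7]{GP}. They also asked whether the factors can be taken among the non-abelian indecomposable groups \emph{of type NPC}, that is, completely solvable with a left-invariant metric of nonpositive curvature \cite[Question 1.13]{GP}; they raised this for quasiisometries as well. We answer both questions positively, and prove a product theorem that applies to all connected Lie groups.

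\subsection{Main results}
Throughout, $u\colon\R_{\geq0}\to\R_{\geq1}$ is nondecreasing, subadditive and sublinear. We abbreviate $O(u)$-bilipschitz equivalence to \emph{$O(u)$-equivalence}. When $\log$ is used as such a function, it means $\log(\ee+\cdot)$.

Let $G=E\rtimes H$ be in $(\mathcal C_1)$. Write $\mathfrak e=\mathfrak e_0\oplus\bigoplus_{\alpha\in W}\mathfrak e_\alpha$, where $W\subset\operatorname{Hom}(H,\R)$ is the set of nonzero weights. Put $K=\bigcap_{\alpha\in W}\ker\alpha$ and $V=H/K$. Then $V$ is a vector space, $W$ spans $V^*$, and $G/K=E\rtimes V$. Let $W=W_1\sqcup\dots\sqcup W_n$ be the finest partition such that $V^*=\bigoplus_i\operatorname{span}W_i$, and let $V=\bigoplus_iV_i$ be the dual decomposition. Let $E_i$ be the subgroup generated by $\exp\mathfrak e_\alpha$ for $\alpha\in W_i$. The subgroups $G_i=E_i\rtimes V_i$ commute and generate $G/K$ (see \S\ref{sec:prelim}).

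\begin{definition}
The \emph{de Rham quotients} of $G$ are the groups $Q_i=(G/K)/\prod_{k\neq i}G_k$, with their projections $q_i\colon G\to Q_i$. The \emph{ray system} of $G$ is the space $V^*$ together with the set of rays $\R_{>0}\alpha$, $\alpha\in W$. The group $G$ is \emph{reduced} if $K=1$. A completely solvable group $S$ is \emph{irreducible} if $\rho_1(S)$ is reduced and has $n=1$.
\end{definition}

Completely solvable Heintze groups, $\mathrm{Sol}$ and Iwasawa subgroups of noncompact simple Lie groups are irreducible. So are all non-abelian indecomposable groups of type NPC (Lemma~\ref{lem:AW}). Objects attached to a second group $G'$ will carry a prime.

\begin{theoremintro}\label{A}
Let $G$ and $G'$ be in $(\mathcal C_1)$ and let $\phi\colon G\to G'$ be an $O(u)$-equivalence. Then $n=n'$, and there are a permutation $\sigma$ and $O(u+\log)$-equivalences $\phi_i$ such that the diagrams
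\[
\begin{tikzcd}
G\ar[r,"\phi"]\ar[d,"q_i"']&G'\ar[d,"q'_{\sigma(i)}"]\\
Q_i\ar[r,"\phi_i"]&Q'_{\sigma(i)}
\end{tikzcd}
\]
commute up to $O(u+\log)$. The ray systems of $Q_i$ and $Q'_{\sigma(i)}$ are linearly isomorphic.
\end{theoremintro}

After composing with Cornulier's equivalences, Theorem~\ref{A} applies to any two connected Lie groups, with the same error. For direct products it reads as follows.

\begin{corollaryintro}\label{B}
Let $\phi\colon P\times\prod_{i=1}^nS_i\to P'\times\prod_{j=1}^{n'}S'_j$ be an $O(u)$-equivalence, where $P,P'$ are simply connected nilpotent Lie groups and all $S_i,S'_j$ are irreducible. Then $n=n'$, and there are a permutation $\sigma$ and $O(u+\log)$-equivalences $\phi_i\colon S_i\to S'_{\sigma(i)}$ that commute with $\phi$ and the projections up to $O(u+\log)$.
\end{corollaryintro}

In the two settings considered in \cite{GP}, the logarithm can be removed.

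\begin{theoremintro}\label{C}
Let $X=M\times\prod_{i=1}^nX_i$ and $X'=M'\times\prod_{j=1}^{n'}X'_j$, where $M$ and $M'$ are geodesic spaces whose asymptotic cones are homeomorphic to $\R^p$ and $\R^{p'}$. Assume that either
\begin{enumerate}[\rm(i)]
\item all $X_i$ and $X'_j$ are of coarse type I or II, or
\item all $X_i$ and $X'_j$ are non-abelian indecomposable groups of type NPC.
\end{enumerate}
Let $\phi\colon X\to X'$ be an $O(u)$-equivalence. Then $p=p'$, $n=n'$, and there are a permutation $\sigma$ and $O(u)$-equivalences $\phi_i\colon X_i\to X'_{\sigma(i)}$ that commute with $\phi$ and the projections up to $O(u)$.
\end{theoremintro}

In particular, quasiisometries between products as in (ii) split up to a bounded error.

\begin{example}[The errors are optimal]
The term $u$ is needed in any product $X_1\times X_2$ of unbounded geodesic spaces. Fix $x_0\in X_1$, move each point $(x_0,y)$ a distance $u(|y|)$ along $X_1$, and fix all other points. This is an $O(u)$-equivalence, and it does not split with error $o(u)$.

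The logarithm is needed in Theorem~\ref{A} and Corollary~\ref{B}, even when $u=1$. Let $S_1=\mathrm{Heis}\rtimes\R$, with weights $1,-1,0$. Its centre $\{z(t)\}_{t\in\R}$ satisfies $|z(t)|\asymp\log t$ for large $t$. Let $S_2=\R\rtimes\R$ be non-abelian, with projection $\chi\colon S_2\to\R$. Then $(x,y)\mapsto(xz(\chi(y)),y)$ is an automorphism of $S_1\times S_2$, hence bilipschitz. It does not split with error $o(\log)$.
\end{example}

The main step is a splitting theorem for asymptotic cones. It replaces the topological splitting theorem of \cite{KKL}, whose hypotheses fail here: our cones need be neither simply connected nor buildings, and need not have cut points.

\begin{theoremintro}\label{D}
Let $F\colon\Cone(G)\to\Cone(G')$ be a bilipschitz homeomorphism between asymptotic cones of reduced groups. Then $n=n'$, and there are a permutation $\sigma$ and bilipschitz homeomorphisms $F_i\colon\Cone(Q_i)\to\Cone(Q'_{\sigma(i)})$ with $q'_{\sigma(i)}F=F_iq_i$. The ray systems of $G$ and $G'$ are linearly isomorphic, and so are those of $Q_i$ and $Q'_{\sigma(i)}$.
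\end{theoremintro}

\begin{corollaryintro}\label{E}
\begin{enumerate}
\item The ray system is an invariant of connected Lie groups under sublinear bilipschitz equivalence, hence under quasiisometry.
\item No irreducible group is sublinearly bilipschitz equivalent to a product of two noncompact connected Lie groups.
\item There are uncountably many groups of type NPC, of dimension $6$ and cone dimension $2$, whose asymptotic cones are pairwise not bilipschitz homeomorphic.
\end{enumerate}
\end{corollaryintro}

\begin{remark}[Related work]
For quasiisometries of certain classes of solvable groups, finer information is known. Eskin, Fisher and Whyte \cite{EFW} described the quasiisometries of $\mathrm{Sol}$, and Peng \cite{Peng} those of nondegenerate unimodular abelian-by-abelian groups. The recent preprint \cite{OAI} shows that a self-quasiisometry of a unimodular completely solvable group acts affinely on $V$, up to bounded error. These results rely on volume estimates. We use neither them nor unimodularity. Bourdon and R\'emy \cite{BR} distinguished an uncountable family of five-dimensional groups of type NPC up to quasiisometry by $L^p$-cohomology.
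\end{remark}

\begin{remark}[Origin of the methods]
The passage through cones and the notion of nontranslatability come from \cite{KKL}, and their sublinear version from \cite{GP}. The idea of differentiating along most flats goes back to \cite{EFW}. Averaging over translates of a map is used in \cite{Sh,OAI}. The closedness argument in Lemma~\ref{lem:high} is the one behind the product rigidity of Sobolev maps \cite{KMSX}. Lemmas~\ref{lem:toppin} and~\ref{lem:pin} are variants of the top-dimensional homology arguments of \cite{KL}.
\end{remark}

We do not treat products that mix arbitrary factors of coarse type I or II with solvable factors. Nor have we determined exactly which groups require the logarithm.

\begin{ques}
If all the $S_i$ and $S'_j$ in Corollary~\ref{B} have trivial centre, is the error $O(u)$?
\end{ques}

\subsection{Organization of the paper}
Section~\ref{sec:error} shows that splitting in cones gives the error $O(u)$ when the cones of the factors are nontranslatable, and proves Theorem~\ref{C}(i). Section~\ref{sec:cones} proves Theorems~\ref{D} and~\ref{C}(ii). Section~\ref{sec:A} proves Theorem~\ref{A}. The corollaries are deduced in Section~\ref{sec:appl}.

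\section{The product theorem for nontranslatable factors}\label{sec:error}

\subsection{Preliminaries}
Spaces are pointed, and $|x|$ is the distance from $x$ to the base point. The letter $C$ denotes constants that may change from line to line. We write $a\asymp b$ if $a\leq Cb$ and $b\leq Ca$, and $a\simeq b$ if this holds up to additive constants.

A map $\phi$ is \emph{$O(u)$-Lipschitz} if $d(\phi x,\phi x')\leq Ld(x,x')+Cu(|x|\vee|x'|)$. Two maps are \emph{$O(u)$-close} if their values at $x$ are at distance $O(u(|x|))$. An \emph{$O(u)$-equivalence} is an $O(u)$-Lipschitz map with an $O(u)$-Lipschitz inverse up to $O(u)$-closeness; this agrees with the definition in \cite{GP}, see \cite{C19}. There is then an $L$ such that, for every $R$, the map is an $(L,O(u(R)))$-quasiisometric embedding on the ball of radius $R$. By subadditivity, $u(CR)=O(u(R))$.

A \emph{submetry} maps each closed ball onto the closed ball of the same radius around the image of its centre. Projections of products are submetries, as are quotient maps of Lie groups with the quotient metrics. Submetries induce submetries between asymptotic cones.

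\begin{lemma}\label{lem:descent}
Let $q\colon X\to Q$ and $q'\colon X'\to Q'$ be pointed submetries, and let $\phi\colon X\to X'$ be an $O(u)$-equivalence with inverse $\psi$. Suppose that
\[
d(q'\phi x,q'\phi x')=O(u(|x|\vee|x'|))\qquad\text{whenever }qx=qx',
\]
and that the analogous estimate holds for $\psi$. Then there is an $O(u)$-equivalence $\bar\phi\colon Q\to Q'$ such that $\bar\phi q$ is $O(u)$-close to $q'\phi$.
\end{lemma}

\begin{proof}
Choose a section $s$ of $q$ with $|s(z)|=|z|$ and put $\bar\phi=q'\phi s$. By hypothesis $\bar\phi q$ is $O(u)$-close to $q'\phi$. Given $z,z'\in Q$, there is a point above $z'$ at distance $d(z,z')$ from $s(z)$, so $\bar\phi$ is $O(u)$-Lipschitz. Define $\bar\psi$ likewise. Then $\bar\psi\bar\phi=\bar\psi q'\phi s$ is $O(u)$-close to $q\psi\phi s$, hence to the identity. The same holds for $\bar\phi\bar\psi$.
\end{proof}

\subsection{From cones to balls}
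Let $\phi\colon X\to X'$ be an $O(u)$-equivalence with constant $L$. If $u(|x_k|)/s_k\to0$, then $\phi$ induces an $L$-bilipschitz homeomorphism $\Cone(X,x_k,s_k)\to\Cone(X',\phi x_k,s_k)$ \cite[\S2.2]{GP}. We call these the \emph{admissible cone maps} of $\phi$. Their inverses are the admissible cone maps of an inverse of $\phi$.

Suppose given finitely many submetries $q_i\colon X\to Q_i$ and $q'_j\colon X'\to Q'_j$. A cone map $F$ \emph{splits along} a bijection $\sigma$ of the index sets if there are bijections $F_i$ between the cones of $Q_i$ and $Q'_{\sigma(i)}$ with $q'_{\sigma(i)}F=F_iq_i$. The $F_i$ are then $L$-bilipschitz, because the projections are submetries. We call the $q_i$ \emph{independent} if for all $x$, $i$ and $r>0$ there is $x'\in B(x,Cr)$ with $d(q_ix,q_ix')=r$ and $q_kx'=q_kx$ for $k\neq i$. This holds for projections onto unbounded geodesic factors of a product.

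\begin{lemma}\label{lem:perm}
Suppose that the $q_i$ are independent and that every admissible cone map of $\phi$ splits. Then there is a single $\sigma$ with the following property. For every $\eps>0$ there is $\Lambda$ such that, if $r\geq\Lambda u(|z|)$ and $x,x'\in B(z,r)$, then for all $i$
\begin{equation}\label{eq:split}
L^{-1}d(q_ix,q_ix')-\eps r\leq d(q'_{\sigma(i)}\phi x,q'_{\sigma(i)}\phi x')\leq Ld(q_ix,q_ix')+\eps r .
\end{equation}
In particular all admissible cone maps split along $\sigma$.
\end{lemma}

\begin{proof}
Call $\sigma$ \emph{$\eps$-good} for $B(z,r)$ if \eqref{eq:split} holds on this ball. For $\Lambda$ large, every ball with $r\geq\Lambda u(|z|)$ has an $\eps$-good bijection. Otherwise there are balls $B(z_k,r_k)$ without one, with $r_k/u(|z_k|)\to\infty$. The corresponding cone map splits along some $\sigma$, and the limit of pairs violating \eqref{eq:split} for this $\sigma$ contradicts the fact that the $F_i$ are $L$-bilipschitz.

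For small $\eps$, a ball has at most one $2\eps$-good bijection. Indeed, if $\sigma(i)=\sigma'(k)$ with $i\neq k$, independence provides a pair in the ball for which the middle term of \eqref{eq:split} is both at least $r/(CL)-2\eps r$ and at most $2\eps r$. An $\eps$-good bijection for a ball is $2\eps$-good for every ball inside it of at least half the radius. So the $\eps$-good bijection does not depend on $r$. It does not depend on $z$, since $B(z',r)\subset B(z,2r)$ for large $r$. By uniqueness it does not depend on $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}(i)}
We call a metric space \emph{nontranslatable} if the identity is its only bilipschitz self-homeomorphism at finite distance from the identity. This is implied by the condition of the same name in \cite{KKL}.

\begin{theorem}\label{thm:nontr}
Let $X=M\times\prod X_i$ and $X'=M'\times\prod X'_j$ be products of geodesic spaces, where the $X_i$ and $X'_j$ are unbounded and all their asymptotic cones are nontranslatable. Let $\phi\colon X\to X'$ be an $O(u)$-equivalence whose admissible cone maps all split with respect to the projections onto the $X_i$ and $X'_j$. Then there are a bijection $\sigma$ and $O(u)$-equivalences $X_i\to X'_{\sigma(i)}$ that commute with $\phi$ and the projections up to $O(u)$.
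\end{theorem}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:perm} and fix $i$. Write points of $X$ as $(x,y)$ with $x\in X_i$, and put $f_y(x)=q'_{\sigma(i)}\phi(x,y)$. By Lemma~\ref{lem:descent} and symmetry, it suffices to show that $d(f_yx,f_{y'}x)=O(u(R))$ when $|x|,|y|,|y'|\leq R$.

\emph{Step 1.} We claim that there is $\Lambda$ such that, if $|x|,|y|,|y'|\leq R$ and $D:=d(f_yx,f_{y'}x)\geq\Lambda u(R)$, then some $x_1\in B(x,\Lambda D)$ satisfies $d(f_yx_1,f_{y'}x_1)\geq2D$. If not, take counterexamples with $\Lambda_k\to\infty$. The cone maps at scale $D_k$ based at $(x_k,y_k)$ and at $(x_k,y'_k)$ are both admissible, and they split along $\sigma$. Hence $f_{y_k}$ and $f_{y'_k}$ converge to two bilipschitz homeomorphisms
\[
\Cone(X_i,x_k,D_k)\to\Cone(X'_{\sigma(i)},f_{y_k}x_k,D_k).
\]
They are at distance at most $2$ from each other and differ at the base point. This contradicts nontranslatability.

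\emph{Step 2.} Put $R_1=(2+4\Lambda L)R$, and suppose that $|x_0|,|y|,|y'|\leq R$ and $d(f_yx_0,f_{y'}x_0)\geq\Lambda u(R_1)$. As long as $|x_l|\leq R_1$, Step 1 produces $x_{l+1}\in B(x_l,\Lambda D_l)$ with $D_{l+1}\geq2D_l$, where $D_l=d(f_yx_l,f_{y'}x_l)$. For such $l$ we also have $D_l\leq2LR+Cu(R_1)$. If $R$ is large, sublinearity gives
\[
|x_{l+1}|\leq R+2\Lambda D_l\leq R+4\Lambda LR+2\Lambda Cu(R_1)\leq R_1 .
\]
So the construction never stops, and the $D_l$ are bounded while doubling at each step. This is absurd. Thus $d(f_yx_0,f_{y'}x_0)<\Lambda u(R_1)=O(u(R))$ for all large $R$, which suffices.
\end{proof}

Recall from \cite{KKL} that two points of a geodesic space lie in the same leaf if some path joining them is contained in every path joining them. The space has \emph{type I} if its leaves are geodesically complete trees that branch everywhere. It has \emph{type II} if it is a thick irreducible Euclidean building of rank at least $2$ with transitive affine Weyl group. A geodesic space has \emph{coarse} type I or II if all its asymptotic cones have that type.

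\begin{theorem}[{\cite[Theorem 5.1]{KKL}}]\label{thm:KKL}
Let $Z_i$ and $Z'_j$ be of type I or II, and let $F\colon\R^p\times\prod Z_i\to\R^{p'}\times\prod Z'_j$ be a homeomorphism. Then $p=p'$, and there are a bijection $\sigma$ and homeomorphisms $Z_i\to Z'_{\sigma(i)}$ that commute with $F$ and the projections.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
The admissible cone maps split by Theorem~\ref{thm:KKL}. Spaces of type I or II are nontranslatable \cite{KKL}: a homeomorphism at finite distance from the identity preserves each line in a leaf, respectively each apartment, and each point is an intersection of such sets. Theorem~\ref{thm:nontr} applies.
\end{proof}

\section{Cones of solvable groups and Theorem~\ref{D}}\label{sec:cones}

\subsection{Preliminaries}\label{sec:prelim}
Groups carry left-invariant Riemannian metrics. Let $G=E\rtimes H$ be in $(\mathcal C_1)$. The exponential distortion of $E$ (Guivarc'h, Osin; see \cite{Os,C08}) gives
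\begin{equation}\label{eq:length}
|ez|\simeq\log(1+\|\log e\|)+|z|_H\qquad(e\in E,\ z\in H).
\end{equation}
The asymptotic cones of $G$ have covering dimension $\dim H$ \cite{C08}.

\begin{lemma}\label{lem:chain}
Let $t\geq1$, and let $x_0,\dots,x_N\in G$ satisfy $d(x_k,x_{k+1})\leq t$. If their projections to $H$ form a set of diameter at most $t$, then $d(x_0,x_N)\leq C(t+\log N)$.
\end{lemma}

\begin{proof}
Assume $x_0=1$ and write $x_k=e_kz_k$. Then $|e_k^{-1}e_{k+1}|\leq Ct$, so $\|\log(e_k^{-1}e_{k+1})\|\leq\ee^{Ct}$. As $E$ is nilpotent, $\|\log e_N\|\leq(N\ee^{Ct})^C$. Now use \eqref{eq:length}.
\end{proof}

The subalgebra generated by the $\mathfrak e_\alpha$, $\alpha\in W$, is an ideal of $\operatorname{Lie}(G)$ with nilpotent quotient, so it equals $\mathfrak e$. If $\alpha\in W_i$ and $\beta\in W_k$ with $i\neq k$, then $\alpha+\beta\notin W\cup\{0\}$, so $[\mathfrak e_\alpha,\mathfrak e_\beta]=0$. This shows that the $G_i$ commute and generate $G/K$. Fix a nonzero vector $b_\alpha\in\mathfrak e_\alpha$ for each $\alpha\in W$.

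For the rest of this section $G=E\rtimes V$ is reduced. Let $h\colon G\to V$ be the projection, with components $h_i\colon G\to V_i$; we call it the \emph{height}. For $I\subset\{1,\dots,n\}$ put $G_I=\prod_{i\in I}G_i$, and write $\hat\imath$ for the complement of $\{i\}$. The normal subgroup $G_I$ and the quotient $G/G_I$ are reduced, and $G_I$ is undistorted by \eqref{eq:length}.

Let $X=\Cone(G,1,s_k)$, with ultrafilter $\omega$ and base point $o$. The group $\mathbf G$ of sequences $(g_k)$ with $|g_k|=O(s_k)$ acts transitively on $X$ by isometries. Boldface letters denote the corresponding subgroups of $\mathbf G$. We identify $v\in V$ with the class of $(s_kv)$ in $X$. Every point of $X$ has the form $ev$ with $e\in\mathbf E$, and its height is $v$. The sets $eV$ are the \emph{sheets}. By \eqref{eq:length},
\begin{equation}\label{eq:dist}
d(ev,e'v')\asymp|v-v'|+\delta(e^{-1}e',v),\qquad
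\delta(e,v)=\max_{\alpha\in W\cup\{0\}}\big(c_\alpha(e)-\alpha(v)\big)^+,
\end{equation}
where $c_\alpha(e)=\lim_\omega s_k^{-1}\log\|(\log e_k)_\alpha\|\in[-\infty,\infty)$. In particular, for $\alpha\in W$ and $c\in\R$, the element $a_{\alpha,c}=(\exp(\ee^{cs_k}b_\alpha))_k$ satisfies
\begin{equation}\label{eq:flip}
d(v,a_{\alpha,c}v)\asymp(c-\alpha(v))^+ .
\end{equation}
So the sheets $V$ and $a_{\alpha,c}V$ agree on the half-space $\{\alpha\geq c\}$ and diverge beyond it.

In $X$, Lemma~\ref{lem:chain} holds for all $t>0$ and without the term $\log N$. Hence every path $\gamma$ in $X$ satisfies
\begin{equation}\label{eq:path}
\diam\gamma\leq C\diam h(\gamma).
\end{equation}

An \emph{$I$-leaf} is an orbit of $\mathbf G_I$, or equivalently a fibre of $X\to\Cone(G/G_I)$. It is bilipschitz to $\Cone(G_I)$. By \eqref{eq:path} applied to $G/G_I$, a path lies in an $I$-leaf if and only if $h_k$ is constant along it for all $k\notin I$.

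Let $X'$ be a cone of a second reduced group $G'$.

\subsection{Differentiating along generic sheets}
The first lemma recognizes a weight of $G'$ from the rate at which two paths diverge.

\begin{lemma}\label{lem:rate}
For every $L$ there is $C$ with the following property. Let $\eta>0$, and let $\gamma,\gamma'\colon[0,2]\to X'$ be paths whose heights stay within $\eta/C$ of the same affine map $t\mapsto v_t=v_0+t\zeta$. Suppose that
\[
\gamma(0)=\gamma'(0),\qquad d(\gamma(1),\gamma'(1))\geq\eta/L,\qquad d(\gamma(2),\gamma'(2))\leq L\eta .
\]
Then $\eta/C\leq-\beta(\zeta)\leq C\eta$ for some $\beta\in W'$.
\end{lemma}

\begin{proof}
Let $\eps>0$ bound the error on the heights. We first find $e\in\mathbf E'$ with $d(\gamma(t),ev_t)\leq C\eps$ for $t=0,1,2$, where $C$ depends only on $G'$. Take a fine subdivision $t_0<\dots<t_N$ of $[0,2]$ containing these three times, and write $\gamma(t_k)=e_kh'(\gamma(t_k))$. By \eqref{eq:dist} we have $\delta(e_k^{-1}e_{k+1},v_{t_k})\leq\eps':=C\eps$.

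Choose a basis $(w_l)$ of $\mathfrak e'$ made of weight vectors and adapted to the lower central series. Say that $w_l$ has weight $\beta_l$ and depth $\kappa_l\geq1$. Let $P_t$ be the set of elements of $\mathbf E'$ whose logarithms have coordinates $x_{l,k}$ satisfying
\[
\lim\nolimits_\omega s_k^{-1}\log|x_{l,k}|\leq\beta_l(v_t)+\kappa_l\eps'\quad\text{for all }l .
\]
Weights add and depths are superadditive under brackets, so $P_t$ is a subgroup by the Baker--Campbell--Hausdorff formula. It contains $\{\delta(\cdot,v_t)\leq\eps'\}$ and is contained in $\{\delta(\cdot,v_t)\leq C\eps'\}$. Let $P_t^-$ and $P_t^+$ be its subgroups supported on the weights with $\beta(\zeta)<0$ and with $\beta(\zeta)\geq0$. Then $P_t^-$ decreases with $t$ and $P_t^+$ increases with $t$. Moreover $P_t=P_t^-P_t^+$. Indeed, if $g\in P_t$ and $\log g=Y^-+Y^+$, then $\exp(-Y^-)\,g\exp(-Y^+)\in P_t$ lies deeper than $g$ in the lower central series, and one iterates.

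Suppose that $e^{-1}e_l\in P_{t_l}$ for all $l\leq k$; for $k=0$ take $e=e_0$. Then $e^{-1}e_{k+1}\in P_{t_k}$, so it equals $g^-g^+$ with $g^\pm\in P^\pm_{t_k}$. By monotonicity, $(eg^-)^{-1}e_l\in P_{t_l}$ for all $l\leq k+1$. Induction gives the required $e$.

Find $e'$ for $\gamma'$ in the same way, and put $\psi(t)=\delta(e^{-1}e',v_t)$. If $\eps/\eta$ is small enough, then $\psi(1)-\psi(0)\geq\eta/C$ and $\psi(2)\leq C\eta$, with $C$ now depending on $L$. The function $\psi\geq0$ is a maximum of affine functions with slopes $0$ or $-\beta(\zeta)$, $\beta\in W'$. One that realizes the maximum at $t=1$ has slope between $\psi(1)-\psi(0)$ and $\psi(2)-\psi(1)$.
\end{proof}

We regard a right-invariant mean $\mu$ on a discrete group $\Gamma$ as a probability measure on the Stone--\v Cech compactification $\Omega$ of $\Gamma$. It is invariant under the maps $\theta\mapsto\theta a$, $a\in\Gamma$.

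\begin{proposition}\label{prop:generic}
Let $U$ be a bounded open convex set in a Euclidean space, and $W_0$ a finite set of nonzero linear forms on that space. Let $\Gamma$ be a group with a right-invariant mean $\mu$. Let $\Phi_g\colon U\to X'$, $g\in\Gamma$, be uniformly Lipschitz maps with values in a common bounded set. Suppose that for every $\alpha\in W_0$ and every rational $c\leq\sup_U\alpha$ there is $a\in\Gamma$ such that
\[
d(\Phi_g(v),\Phi_{ga}(v))\asymp(c-\alpha(v))^+\qquad(g\in\Gamma,\ v\in U),
\]
with uniform constants. For $\theta\in\Omega$ put $f_\theta=\lim_{g\to\theta}h'\Phi_g$. Then for almost every $(\theta,v)\in\Omega\times U$ and every $\alpha\in W_0$, there is $\beta\in W'$ with
\[
\beta\circ Df_\theta(v)\in\R_{>0}\,\alpha .
\]
\end{proposition}

\begin{proof}
By Arzel\`a--Ascoli the limits are uniform, and $\theta\mapsto f_\theta$ is continuous. By Rademacher and Fubini, $A=Df_\theta(v)$ exists almost everywhere. Fix $\alpha\in W_0$ and a unit vector $\xi$ with $\eta:=-\alpha(\xi)>0$. We claim that almost everywhere there is $\beta\in W'$ with
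\begin{equation}\label{eq:ratio}
C^{-1}\leq\beta(A\xi)/\alpha(\xi)\leq C,
\end{equation}
where $C$ does not depend on $\xi$.

Fix $\eps>0$ small compared with $\eta$. Let $\mathcal G_r$ be the set of $(\theta,v)$ such that $B(v,3r)\subset U$, the map $f_\theta$ is differentiable at $v$, and $f_\theta$ is within $\eps r$ of its affine approximation on $B(v,3r)$. The measure of the complement of $\mathcal G_r$ tends to $0$ with $r$. Cut $U$ into finitely many slabs $\{c_l\leq\alpha<c_{l+1}\}$ with $c_l$ rational and $c_{l+1}-c_l\leq\eps r$. Let $a_l\in\Gamma$ correspond to $(\alpha,c_l)$, and put $T(\theta,v)=(\theta a_l,v)$ on the $l$-th slab. The map $T$ preserves the measure. So the measure of the complement of $\mathcal G_r\cap T^{-1}\mathcal G_r$ also tends to $0$.

Let $(\theta,v)\in\mathcal G_r\cap T^{-1}\mathcal G_r$, with $v$ in the $l$-th slab. The maps $f_\theta$ and $f_{\theta a_l}$ agree on the half-space $\{\alpha\geq c_l\}$, which contains $v$. Hence they have the same value and the same differential $A$ at $v$. For $g$ close to $\theta$, consider the paths
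\[
\gamma(t)=\Phi_g(v+tr\xi),\qquad\gamma'(t)=\Phi_{ga_l}(v+tr\xi),\qquad t\in[0,2].
\]
Their heights are within $2\eps r$ of $f_\theta(v)+trA\xi$. Their distance at time $t$ is comparable to $(tr\eta+c_l-\alpha(v))^+$, and $-\eps r\leq c_l-\alpha(v)\leq0$. Lemma~\ref{lem:rate}, with $r\eta$ in place of $\eta$, gives \eqref{eq:ratio}. Letting $r\to0$ proves the claim.

Use the claim for a countable dense set of $\xi$. Since $W'$ is finite, at almost every point every $\xi$ with $\alpha(\xi)<0$ satisfies \eqref{eq:ratio} for some $\beta$. Choose $\xi_0\in\ker\alpha$ outside the kernels of all the forms $\beta A$ that are not multiples of $\alpha$. Let $\xi\to\xi_0$ with $\alpha(\xi)<0$. One $\beta$ works along a subsequence, and it satisfies $\beta(A\xi_0)=0$. So $\beta A$ is a multiple of $\alpha$, and the multiple is positive by \eqref{eq:ratio}.
\end{proof}

Now let $F\colon X\to X'$ be a bilipschitz homeomorphism. For $\eps>0$ put
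\[
U_i^\eps=\{v\in V_i:|\alpha(v)|<\eps/2\text{ for all }\alpha\in W_i\},\qquad
\Gamma_i^\eps=\langle a_{\alpha,c}:\alpha\in W_i,\ c\in\mathbf Q,\ c<\eps\rangle .
\]
The group $\Gamma_i^\eps\subset\mathbf E_i$ is nilpotent, hence amenable. Its generators move $o$ by at most $C\eps$ and preserve the height. By Lemma~\ref{lem:chain} in the cone,
\begin{equation}\label{eq:orbit}
d(go,o)\leq C\eps\qquad\text{for all }g\in\Gamma_i^\eps .
\end{equation}
Call a map $U_i^\eps\to V'$ \emph{horizontal} if there is $j$ with $\dim V'_j=\dim V_i$ such that all its components except the $j$-th are constant. This condition is closed under uniform limits. Consider the following property of an index $i$.
\begin{enumerate}
\item[$(\star_i)$] For every $y\in\mathbf G$, every $\eps>0$ and every right-invariant mean $\mu$ on $\Gamma_i^\eps$, the map $v\mapsto\lim_{g\to\theta}h'F(ygv)$ is horizontal on $U_i^\eps$ for $\mu$-almost every $\theta$.
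\end{enumerate}

\begin{lemma}\label{lem:high}
The ray systems of $G$ and $G'$ are linearly isomorphic. Property $(\star_i)$ holds whenever $\dim V_i\geq2$.
\end{lemma}

\begin{proof}
Fix $y\in\mathbf G$ and $\eps_1,\dots,\eps_n>0$. By \eqref{eq:flip} and \eqref{eq:orbit}, Proposition~\ref{prop:generic} applies to
\[
\Gamma=\prod\Gamma_k^{\eps_k},\qquad U=\prod U_k^{\eps_k},\qquad W_0=W,\qquad\Phi_g(v)=F(yg_1\cdots g_nv).
\]
At almost every point, every ray of $G$ is the pullback by $A=Df_\theta(v)$ of a ray of $G'$. As $W$ spans $V^*$, the map $A$ is injective. So $\dim V\leq\dim V'$, and $G$ has at most as many rays as $G'$. The same argument for $F^{-1}$ gives equalities. Hence $A$ is an isomorphism of ray systems, and it maps each $V_k$ onto some $V'_j$.

Fix a typical $\theta$, and an index $j$ with $m=\dim V'_j\geq2$. Write $\vol_k$ and $\vol'_j$ for constant volume forms on $V_k$ and $V'_j$. Then
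\[
f_\theta^*\vol'_j=\sum_{\dim V_k=m}J_k\vol_k ,
\]
where the $J_k$ are bounded functions, exactly one of which is nonzero at almost every point. Since $f_\theta$ is Lipschitz, this form is closed in the sense of distributions. Let $x$ range over linear coordinates of the spaces $V_l$, $l\neq k$. Because $m\geq2$, the forms $dx\wedge\vol_k$ are linearly independent as $(k,x)$ varies. So each $J_k$ depends only on the $V_k$-coordinate. As $U$ is a product and $J_kJ_l=0$ for $k\neq l$, only one $J_k$ is not identically zero. For this $k$ we have $Df_\theta(V_k)=V'_j$ almost everywhere. This matches the $V'_j$ and the $V_k$ of dimension $m$ bijectively. Consequently, if $\dim V_i\geq2$, the restriction of $f_\theta$ to $U_i^{\eps_i}\times\{0\}$ is horizontal.

To deduce $(\star_i)$, let $\mu$ be a right-invariant mean on $\Gamma_i^\eps$. Take $\eps_i=\eps$, and $\eps_k=\eps'$ for $k\neq i$. On $\Gamma$ use the mean obtained by averaging first over the other factors and then with $\mu$. By the previous paragraph, the uniform distance from $h'\Phi_g|_{U_i^\eps}$ to the set of horizontal maps has mean zero. Since the $G_k$ commute, \eqref{eq:orbit} shows that $h'\Phi_g|_{U_i^\eps}$ is within $C\eps'$ of $v\mapsto h'F(yg_iv)$. So the distance from the latter map to the horizontal maps has $\mu$-mean at most $C\eps'$. Let $\eps'\to0$.
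\end{proof}

The next lemma passes from generic sheets to all of $X$.

\begin{lemma}\label{lem:leaf}
If $(\star_i)$ holds, there is $j=\sigma(i)$ with $\dim V'_j=\dim V_i$ such that $h'_jF$ is constant on every $\hat\imath$-leaf. Distinct indices $i$ give distinct indices $\sigma(i)$.
\end{lemma}

\begin{proof}
Put $m=\dim V_i$. Let $t\mapsto y_to$, $t\in[0,1]$, be a Lipschitz path in an $\hat\imath$-leaf, with $y_t\in y_0\mathbf G_{\hat\imath}$. Fix $\eps>0$ and a right-invariant mean on $\Gamma_i^\eps$. Define
\[
\Phi_g(v,t)=F(y_tgv),\qquad g\in\Gamma_i^\eps,\quad(v,t)\in U_i^\eps\times(0,1).
\]
These maps are uniformly Lipschitz, because $\mathbf G_i$ commutes with $\mathbf G_{\hat\imath}$. Proposition~\ref{prop:generic} applies with $W_0=W_i$.

By $(\star_i)$, for almost every $\theta$ the map $f_\theta(\cdot,t)$ is horizontal for all rational $t$, hence for all $t$. It is not constant, by \eqref{eq:path} in $X'$. So the index $j$ of its nonconstant component is unique, and by continuity and connectedness it does not depend on $t$. Write $Df_\theta=(A,b)$, where $A\colon V_i\to V'_j$ and $b=\partial_tf_\theta$. Almost everywhere, for each $\alpha\in W_i$ there is $\beta\in W'$ with $\beta A\in\R_{>0}\alpha$ and $\beta(b)=0$. Such a $\beta$ belongs to $W'_j$. These forms $\beta$ span a space of dimension at least $m=\dim V'_j$, so the $j$-th component of $b$ vanishes. Thus the $j$-th component of $f_\theta$ does not depend on $t$.

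Taking $g$ close to $\theta$ and using \eqref{eq:orbit}, we find that $h'_jF(y_to)$ varies by at most $C\eps$. Let $\eps\to0$. Since there are finitely many $j$, there is one with $\dim V'_j=m$ for which $h'_jF$ is constant along the path. Any finite subset of the leaf lies on a Lipschitz path, so one such $j$ works for the whole leaf.

This $j$ is unique. Indeed, the leaf contains a bilipschitz copy of $\bigoplus_{k\neq i}V_k$. On it, \eqref{eq:path} shows that the differential of $h'F$ is injective wherever it exists. It therefore has rank $\dim V'-m$, so two components of dimension $m$ cannot both be constant. For each $j$, the union of the leaves on which $h'_jF$ is constant is closed. As $X$ is connected, $j$ is the same for all leaves.

Finally, if $\sigma(i)=\sigma(k)$ with $i\neq k$, then $h'_{\sigma(i)}F$ is constant on $X$, since $G=G_{\hat\imath}G_{\hat k}$. This is impossible.
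\end{proof}

\subsection{Factors of rank one}
The closedness argument in Lemma~\ref{lem:high} fails when $m=1$. In that case we unfold the cone into a product of trees.

For a pointed geodesic space $Y$, let $\T(Y)$ be the set of homotopy classes, relative to endpoints, of rectifiable paths issuing from the base point. The distance between $[\gamma]$ and $[\gamma']$ is the infimum of the lengths of the paths homotopic to $\gamma^{-1}\gamma'$. This construction is functorial for bilipschitz homeomorphisms, and commutes with finite products up to bilipschitz equivalence. If $Y$ is one-dimensional, each class contains a unique reduced path \cite{CC}; this path is the shortest in its class, and injective paths are reduced. In that case $\T(Y)$ is an $\R$-tree, the covering tree of Berestovskii and Plaut \cite{BP}.

\begin{lemma}\label{lem:rankone}
If all $V_i$ and $V'_j$ have dimension $1$, then $F$ maps each $\{i\}$-leaf into a $\{j\}$-leaf for some $j$.
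\end{lemma}

\begin{proof}
Put $Y_i=\Cone(Q_i)$, a one-dimensional homogeneous geodesic space. For $\alpha\in W_i$, the rays $\{\alpha\geq0\}$, $\{\alpha\leq0\}$ and $a_{\alpha,0}\{\alpha\leq0\}$ in $Y_i$ meet only at the base point. So three geodesic rays with distinct germs issue from each point of the tree $\T(Y_i)$. This tree is therefore geodesically complete and branches everywhere: it has type I.

The homomorphism $G\to\prod Q_i$ is onto. Its kernel $Z=\bigcap G_{\hat\imath}$ is connected, central and contained in $E$. Put $Y=\Cone(G/Z)$, which is bilipschitz to $\prod Y_i$. We claim that paths and homotopies lift uniquely along $X\to Y$, and that lifting preserves length.

By \eqref{eq:dist}, an element $z\in\mathbf Z$ moves every point of $X$ by a distance comparable to $c_0(z)^+$. Since $Z$ is abelian, $\mathbf Z_\eps=\{z:c_0(z)\leq\eps\}$ is a subgroup. The nontrivial elements of $\mathbf Z/\mathbf Z_\eps$ move every point of $X/\mathbf Z_\eps$ by at least $\eps/C$. Hence $X/\mathbf Z_\eps\to Y$ is a covering and a local isometry. The orbits of $\mathbf Z_\eps$ are closed and have diameter at most $C\eps$, and $X$ is complete. So compatible lifts to these coverings converge uniformly, as $\eps\to0$, to a unique lift to $X$. This proves the claim.

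It follows that $\T(X)$ is bilipschitz to $\prod\T(Y_i)$, and similarly for $X'$. By Theorem~\ref{thm:KKL}, the homeomorphism $\T(F)$ is a product map up to a permutation $\tau$. A rectifiable path in an $\{i\}$-leaf lifts to a path along the factor $\T(Y_i)$. Its image under $F$ thus has constant projection to $Y'_k$ for all $k\neq\tau(i)$, so it lies in a $\{\tau(i)\}$-leaf.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Let $I$ and $I'$ be the sets of indices with $\dim V_i=1$ and $\dim V'_j=1$. By Lemma~\ref{lem:high}, $n=n'$ and $|I|=|I'|$. Lemmas~\ref{lem:high} and~\ref{lem:leaf} define $\sigma$ on the complement of $I$, as a bijection onto the complement of $I'$. For $j\notin I'$, the map $h'_jF$ is then constant on $I$-leaves, so $F$ maps $I$-leaves into $I'$-leaves. The same applies to $F^{-1}$. Hence $F$ maps each $I$-leaf onto an $I'$-leaf.

These leaves are bilipschitz to cones of the reduced groups $G_I$ and $G'_{I'}$. Applying Lemma~\ref{lem:rankone} to them, we see that for $i\in I$ all the maps $v\mapsto h'F(ygv)$ in $(\star_i)$ are horizontal. So $(\star_i)$ holds for $i\in I$ too, and Lemma~\ref{lem:leaf} extends $\sigma$ to a permutation of all indices.

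Put $j=\sigma(i)$. Since $h'_jF$ is constant on $\hat\imath$-leaves, $F$ maps them into $\hat\jmath$-leaves. Likewise $F^{-1}$ maps $\hat\jmath$-leaves into $\hat k$-leaves for some $k$. Then $h_k$ is constant on $\hat\imath$-leaves, so $k=i$. These leaves are the fibres of $q_i$ and $q'_j$, so $F$ induces a bijection $F_i$. It is bilipschitz because the projections are submetries. The assertions on ray systems are Lemma~\ref{lem:high}, applied to $F$ and to the $F_i$. \qed

\subsection{Proof of Theorem~\ref{C}(ii)}

\begin{lemma}\label{lem:AW}
A non-abelian indecomposable group of type NPC is irreducible.
\end{lemma}

\begin{proof}
We use the structure theorem of Azencott and Wilson \cite{AW}, in the completely solvable case. The Lie algebra is $\mathfrak s=\mathfrak a\oplus\mathfrak n$, with $\mathfrak n=[\mathfrak s,\mathfrak s]$ and $\mathfrak a$ abelian. The nonzero weights of $\mathfrak a$ on $\mathfrak n$ are all positive on one element of $\mathfrak a$. For every weight $\alpha$, including $0$, the kernel of $\alpha$ acts trivially on the generalized weight space $\mathfrak n_\alpha$.

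Thus $\mathfrak e=\bigoplus_{\alpha\neq0}\mathfrak n_\alpha$ is an ideal, and $\mathfrak a$ is central modulo $\mathfrak e$. So $\mathfrak n_0=[\mathfrak n_0,\mathfrak n_0]$, which forces $\mathfrak n_0=0$. Write $\mathfrak a=\mathfrak a_0\oplus\bigoplus\mathfrak a_i$, where $\mathfrak a_0=\bigcap\ker\alpha$ and $\mathfrak a_i$ lifts $V_i$. Then $\mathfrak s$ is the direct product of $\mathfrak a_0$ and the ideals $\mathfrak a_i\oplus\bigoplus_{\alpha\in W_i}\mathfrak n_\alpha$. By indecomposability, $\mathfrak a_0=0$ and $n=1$.
\end{proof}

Call a homotopy of self-maps of a metric space \emph{proper} if, for every point $x$, the set of points whose track passes through $x$ is bounded. Isotopies, and homotopies with uniformly bounded tracks, are proper.

\begin{lemma}\label{lem:toppin}
Let $X$ be a cone of a reduced group, and let $\Theta$ be a homeomorphism of $\R^p\times X$. If $\Theta$ and $\Theta^{-1}$ are properly homotopic to the identity, then $\Theta$ does not change the $X$-coordinate.
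\end{lemma}

\begin{proof}
Let $\Sigma=\R^p\times eV$ and $\ell=\dim\Sigma$; we may assume $\ell\geq1$. We first show that $\Sigma\subset\Theta(\Sigma)$. Suppose $x\in\Sigma\setminus\Theta(\Sigma)$. Take a closed Euclidean ball $B\subset\Sigma$ centred at $x$, so large that the tracks of $\partial B$ miss $x$. The union $A$ of $\Theta(B)$ and these tracks is compact and misses $x$. Collapsing everything outside a small ball around $x$ gives a map $B\cup A\to S^\ell$. The image of $B\times[0,1]$ under the homotopy is compact of dimension at most $\ell$, so this map extends to it \cite[Chapter VI]{HW}. We obtain a map $B\times[0,1]\to S^\ell$ of degree $\pm1$ on the boundary, a contradiction.

Let $z$ and $z'$ be the $X$-coordinates of a point and of its preimage under $\Theta$. We have shown that $z'$ lies on every sheet through $z$. Translate so that $z=o$. Then $z'\in V\cap a_{\alpha,0}V$, so $\alpha(h(z')-h(z))\geq0$ for all $\alpha\in W$, by \eqref{eq:flip}. The same argument for $\Theta^{-1}$ gives the reverse inequalities. So $z$ and $z'$ have the same height and lie on a common sheet, whence $z=z'$.
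\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
By homogeneity and \cite{C11}, each cone of $X_i$ is bilipschitz to a cone of $\rho_1(X_i)$. By Lemma~\ref{lem:AW}, the group $\prod\rho_1(X_i)$ is reduced and its de Rham quotients are its factors. The same holds for the $X'_j$.

Topologically, an admissible cone map has the form $F\colon\R^p\times Z\to\R^{p'}\times Z'$, where $Z$ and $Z'$ are cones of $\prod X_i$ and $\prod X'_j$. For a translation $T$ of $\R^{p'}$, the map $F^{-1}TF$ is isotopic to the identity. By Lemma~\ref{lem:toppin}, $F^{-1}$ maps $\R^{p'}$-fibres into $\R^p$-fibres, and symmetrically for $F$. So $p=p'$, and $F$ induces a bilipschitz homeomorphism $Z\to Z'$. This splits by Theorem~\ref{D}.

The cones of the factors are CAT(0). A homeomorphism of such a cone at finite distance from the identity is joined to the identity by a geodesic homotopy with bounded tracks, and so is its inverse. By Lemma~\ref{lem:toppin} it is the identity. So these cones are nontranslatable, and Theorem~\ref{thm:nontr} applies.
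\end{proof}

\section{The product Theorem~\ref{A}}\label{sec:A}

In general we have no nontranslatability at our disposal. We replace it by a quantitative form of Lemma~\ref{lem:toppin}, which accounts for the logarithm in Theorem~\ref{A}.

\subsection{Homotopies of polynomial length}
We need two facts about a simply connected nilpotent Lie group $H$ of dimension $\ell$, with Lie algebra $\mathfrak h$. First, $H$ has asymptotic Assouad--Nagata dimension $\ell$ \cite{HP}. That is, for each $t\geq1$ it has a partition into sets of diameter at most $Ct$, such that every set of diameter at most $t$ meets at most $\ell+1$ of them. Second, if $\mathfrak h=\bigoplus\mathfrak h_\kappa$ is a linear splitting of the lower central filtration, then by \cite{Gu}
\begin{equation}\label{eq:Guiv}
|z|\simeq\max_\kappa\|(\log z)_\kappa\|^{1/\kappa}.
\end{equation}
This has the following consequence: for a suitable $C_0$ and all $t\geq1$,
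\begin{equation}\label{eq:hull}
\text{if }|z|\geq C_0t,\text{ then the convex hull of }\log B(z,t)\text{ does not contain }0 .
\end{equation}
Indeed, for some $\kappa$ we have $\|(\log z)_\kappa\|\geq(|z|/C)^\kappa$. On the other hand, the Baker--Campbell--Hausdorff formula gives $\|(\log zy-\log z)_\kappa\|\leq Ct|z|^{\kappa-1}$ for $|y|\leq t$.

\begin{lemma}\label{lem:pin}
Let $H$ be as above, let $G'=E'\rtimes H'$ be in $(\mathcal C_1)$ with $\dim H'=\ell$, and let $L\geq1$. There is $C$ with the following property. Let $R\geq3$, $N\geq1$ and $t\geq\log(NR)$. Let $f_0,\dots,f_N\colon B_H(1,CR)\to G'$ be $(L,t)$-quasiisometric embeddings such that, for all $k$ and $z$,
\[
d(f_k(z),f_{k+1}(z))\leq t\qquad\text{and}\qquad d(f_k(1),f_0(1))\leq LR .
\]
Then $f_0(1)$ lies within $Ct$ of the image of $f_N$.
\end{lemma}

\begin{proof}
We may assume $\ell\geq1$. By \eqref{eq:Guiv} there is a box $B\subset\mathfrak h$ centred at $0$ such that $\exp B\subset B_H(1,C_1R)$ and $|\exp Y|\geq4L^2R$ for $Y\in\partial B$. Triangulate $B$ with at most $R^C$ vertices, so that adjacent vertices have exponentials at distance at most $1$. Triangulate $P=B\times[0,N]$, with vertices $(Y,k)$, by subdividing the prisms of height $1$. Put $f(Y,k)=f_k(\exp Y)$, and let $S$ be the set of values of $f$. Then $|S|\leq\ee^{Ct}$, and $f$ maps the vertices of each simplex to a set of diameter at most $t'=(L+2)t$.

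Take a partition of $H'$ at scale $t'$ as above. Put two points of $S$ in the same \emph{cluster} if they are joined in $S$ by a chain with steps at most $t'$ that lies above a single part. By Lemma~\ref{lem:chain}, clusters have diameter at most $C_2t$. Let $\nu$ be the simplicial map from $P$ to the full simplex on the set of clusters that sends a vertex to the cluster of its image. The vertices of any simplex are sent to at most $\ell+1$ clusters. So $\nu$ kills all $(\ell+1)$-chains, and with coefficients in $\mathbf Z/2$ we get
\[
c:=\nu_\#[B\times\{0\}]=\nu_\#\big[(B\times\{N\})\cup(\partial B\times[0,N])\big].
\]

Suppose that the image of $f_N$ is at distance more than $C_3t$ from $f_0(1)$, where $C_3\geq1$ is chosen below. Then $C_3t<LR$. On $\partial B\times[0,N]$, the distance from $f$ to $f_0(1)$ is at least $4LR-t-LR>C_3t$. So every cluster that occurs in $c$, or in $\nu(\partial B\times\{0\})$, lies at distance more than $(C_3-C_2)t$ from $f_0(1)$.

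Identify $B$ with $B\times\{0\}$. For each cluster in $\nu(B)$, choose a vertex of $B$ that is sent to it. Extend this choice affinely to a map $g\colon\nu(B)\to\mathfrak h$. For a simplex $\Delta$ of $B$, the vertices of $\Delta$ and their images under $g\nu$ have exponentials within $1+2L(C_2+1)t$ of each other. If $\Delta\subset\partial B$, or if $\nu(\Delta)$ occurs in $c$, these exponentials have size at least $(C_3-C_2-1)t/L$. For $C_3$ large, \eqref{eq:hull} then shows that the convex hull of $\Delta\cup g\nu(\Delta)$ misses $0$.

Thus $g_\#c$ is a chain in $\mathfrak h\setminus\{0\}$ with boundary $(g\nu)_\#[\partial B]$. Also, $g\nu|_{\partial B}$ is linearly homotopic to the inclusion within $\mathfrak h\setminus\{0\}$. Hence $\partial B$ is null-homologous modulo $2$ in $\mathfrak h\setminus\{0\}$, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Replacing $u$ by $u+\log$, we assume $u\geq\log$. Given $R\geq3$, we write $x\approx y$ if $d(x,y)=O(u(R))$, with constants independent of $R$. Put $e_\alpha=\exp b_\alpha$. By \eqref{eq:length},
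\begin{equation}\label{eq:book}
d(z,e_\alpha z')\simeq d(z,z')+(-\alpha(z))^+\qquad(z,z'\in H,\ \alpha\in W).
\end{equation}

\medskip
\noindent\textbf{Step 1: $\phi$ descends to an $O(u)$-equivalence $G/K\to G'/K'$.}
The cones of $G$ and $G'$ are homeomorphic, so $\dim H=\dim H'$. We prove:
\begin{equation}\label{eq:K}
\text{if }|x|,|x'|\leq R\text{ and }d(\phi x',\phi(x)K')=O(u(R)),\text{ then }d(x',xK)=O(u(R)).
\end{equation}
Applied to an inverse of $\phi$ and to $\phi$ itself, this gives the two hypotheses of Lemma~\ref{lem:descent}.

After translating, assume $x=1$ and $\phi(x)=1$. On balls of radius $O(R)$, the map $\phi$ is still an $(L,O(u(R)))$-quasiisometric embedding. We have $\phi(x')\approx\exp Y$, where $Y\in\operatorname{Lie}(K')$ and $|\exp Y|=O(R)$. For $e\in\{1\}\cup\{e_\alpha\}_{\alpha\in W}$, define
\[
f_k(z)=\exp(-kY/N)\,\phi(ez),\qquad z\in H,\quad0\leq k\leq N .
\]
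On balls of radius $O(R)$ these are quasiisometric embeddings with additive constant $O(u(R))$. Also $d(f_k(1),f_0(1))=O(R)$ by \eqref{eq:Guiv}. The normal subgroup $K'$ commutes with $E'$, and $H'$ is nilpotent. So for $|g|=O(R)$, the norm of $\operatorname{Ad}(g^{-1})Y$ is bounded by a polynomial in $R$. We can therefore choose $N$ polynomial in $R$ so that $f_k$ and $f_{k+1}$ are at distance at most $1$ on the relevant ball.

Since $u\geq\log$, Lemma~\ref{lem:pin} applies with $t=O(u(R))$. It yields $z\in H$ with $|z|=O(R)$ and $\exp(-Y)\phi(ez)\approx\phi(e)\approx1$. Hence $\phi(ez)\approx\phi(x')$, and $x'\approx ez$. So $x'$ is within $O(u(R))$ of $H$ and of each $e_\alpha H$. By \eqref{eq:book}, $\alpha(x')-\alpha(x)\geq-O(u(R))$ for all $\alpha\in W$, where weights are viewed as characters of $G$. The hypothesis of \eqref{eq:K} is symmetric in $x$ and $x'$, so the reverse inequalities hold too. Thus $x'$ is close to a point of $H$ whose image in $V$ has size $O(u(R))$. This proves \eqref{eq:K}.

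\medskip
\noindent\textbf{Step 2: reduced groups.}
By Step 1 we may assume that $G$ and $G'$ are reduced. The $q_i$ are independent, as one sees by multiplying on the right by $V_i$. By Theorem~\ref{D} all admissible cone maps split, so Lemma~\ref{lem:perm} provides a permutation $\sigma$. The cones of $Q_i$ and $Q'_{\sigma(i)}$ are bilipschitz homeomorphic. By Theorem~\ref{D} their ray systems are isomorphic, and in particular $\dim V_i=\dim V'_{\sigma(i)}$.

Fix $i$ and put $f=q'_{\sigma(i)}\phi$. By Lemma~\ref{lem:descent} and symmetry, it remains to prove that $f(x)\approx f(x')$ when $x'\in xG_{\hat\imath}$ and $|x|,|x'|\leq R$.

Let $y\in G$ and $\alpha\in W_i$. On the set $y(V_i\cup e_\alpha V_i)$ we have $d(q_iz,q_iz')\simeq d(z,z')$, by \eqref{eq:book} in $G_i$ and in $Q_i$. Apply \eqref{eq:split} to the ball of centre $z$ and radius $\max\{d(z,z'),\Lambda u(|z|)\}$, with $\eps$ small. It follows that $f$ is a quasiisometric embedding on this set. Its multiplicative constant is uniform, and its additive constant is $O(u(R))$ on balls $B(1,O(R))$.

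Join $x$ to $x'$ in $xG_{\hat\imath}$ by a chain $y_0,\dots,y_N$ with steps at most $1$ and $N=O(R)$. Since $G_i$ commutes with $G_{\hat\imath}$, we have $d(y_kz,y_{k+1}z)\leq1$ for all $z\in G_i$. For $e\in\{1\}\cup\{e_\alpha\}_{\alpha\in W_i}$, Lemma~\ref{lem:pin} therefore applies to the maps
\[
V_i\to Q'_{\sigma(i)},\qquad v\mapsto f(y_kev).
\]
We obtain $v,v_\alpha\in V_i$ of size $O(R)$ with $f(x)\approx f(x'v)\approx f(x'e_\alpha v_\alpha)$. Then $v\approx e_\alpha v_\alpha$, and \eqref{eq:book} gives
\[
f(x)\approx f(x'v),\qquad\alpha(v)\geq-O(u(R))\quad\text{for all }\alpha\in W_i .
\]
Apply this conclusion to the pair $(x'v,xv)$, which again lies in a coset of $G_{\hat\imath}$. We get $w\in V_i$ with $f(x'v)\approx f(xvw)$ and $\alpha(w)\geq-O(u(R))$ for all $\alpha\in W_i$. Now $f(x)\approx f(xvw)$, so $|v+w|=O(u(R))$. It follows that $|\alpha(v)|=O(u(R))$ for all $\alpha\in W_i$. These weights span $V_i^*$, so $|v|=O(u(R))$. Hence $f(x)\approx f(x'v)\approx f(x')$. \qed

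\section{Applications to solvable Lie groups}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{B}]
The group $P\times\prod\rho_1(S_i)$ is in $(\mathcal C_1)$, and its de Rham quotients are the projections onto the $\rho_1(S_i)$. The product of the identity of $P$ with Cornulier's equivalences $S_i\to\rho_1(S_i)$ is an $O(\log)$-equivalence that commutes with the projections. The same holds for the second product. Transport $\phi$ by these maps and apply Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
The ray system of a connected Lie group is by definition that of the associated group in $(\mathcal C_1)$. Every sublinear bilipschitz equivalence is an $O(u)$-equivalence for some $u$ as above \cite[\S2.1]{GP}. The ray system of $G$ is the direct sum of those of the $Q_i$, so (1) follows from Theorem~\ref{A}.

For (2), suppose that an irreducible group is sublinearly bilipschitz equivalent to a product of two noncompact groups. We may take both factors in $(\mathcal C_1)$, where they are nontrivial. By (1) and the invariance of the cone dimension, the numbers $n$ and $\dim K=\dim H-\dim V$ are invariants. So the product has $n=1$ and $K=1$. Since $n=1$, one factor has no nonzero weight. That factor is contained in $K$, so it is trivial, a contradiction.

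For (3), let $\lambda>1$, and let $(x,y)\in\R^2$ act diagonally on $\R^4$ with weights $x$, $y$, $x+y$ and $x+\lambda y$. The group $S_\lambda=\R^4\rtimes\R^2$ is reduced and has cone dimension $2$. Its weights have pairwise nonnegative scalar products, so the metric $dx^2+dy^2+\sum_\alpha\ee^{-2\alpha(x,y)}dz_\alpha^2$ has nonpositive curvature. By Theorem~\ref{D}, the bilipschitz type of a cone of $S_\lambda$ determines the four lines spanned by the weights up to a linear map. It therefore determines their cross-ratio up to permutation, which leaves at most six values of $\lambda$.
\end{proof}

\end{document}
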